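# Exact relation between vortex coarsening and circulation scaling in decaying superfluid turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a closed two-dimensional (2d) superfluid seeded with random vortices show slow growth of the vortex spacing, $\ell\sim t^{\beta}$ with $\beta\approx1/5$, together with Kraichnan–Kolmogorov scaling of the circulation variance, $\Gamma^2(r)\sim r^{8/3}$. We derive a relation between these two laws from the Gross–Pitaevskii equation. For dilute vortices, we prove that the circulation keeps its initial area law beyond a scale $R(t)\propto t$, whatever annihilation and sound emission take place. This gives $\beta\le1/2$ without any scaling hypothesis. If $\Gamma^2(\ell)$ is stationary, the mean logarithmic slope of $\Gamma^2$ between $\ell$ and $R$ equals $2/(1-\beta)$, so a slope of at most $8/3$ forces $\beta\le1/4$. If the energy transfer also has Kolmogorov magnitude at one scale of the $r^{8/3}$ range, then $\beta=1/4$. Bifractal circulation exponents are shown to be incompatible with self-similar vortex statistics. The results are analytic and concern the limit of dilute vortices and long times.

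---

*Introduction.*—The decay of turbulence is constrained by its largest eddies. Momentum conservation prevents them from changing quickly, and this permanence underlies the classical decay laws [1,2]. In two dimensions, the smaller eddies can form Kraichnan's $k^{-5/3}$ range [3]. The variance of the circulation around a loop of size $r$ then grows as $r^{8/3}$, while higher moments show intermittent corrections [4,5].

In a superfluid the circulation is quantized, and turbulence decays by the annihilation of vortex pairs [6]. In a closed 2d Bose gas, this coarsening has been attributed to non-thermal fixed points (NTFPs): a Gaussian one with $\beta\approx1/2$ and an anomalous one with $\beta\approx1/5$ [7,8]. Other quenches give $\beta>1/2$ [9]. In three dimensions, a limit of order $\hbar/m$ on the growth rate of the squared coherence length has been measured [10] and treated in kinetic theory [11]. These results rest on simulations, experiments or closure approximations.

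Rasch and Gasenzer [12] connected the two subjects numerically. Starting from randomly placed vortices, they found that the largest local slope $\lambda_{2,\max}$ of the circulation variance is close to $8/3$ during the interval in which $\beta\approx1/5$. Their higher moments follow the bifractal law of Ref. [4], although their nearest-neighbor distances scale without intermittency. They did not derive a relation between the spatial and temporal exponents, and they left the behavior of more distant neighbors open.

*Main result.*—We show that the exponents are tied together by the conservation of momentum and energy. Let $n_0$ and $n(t)$ be the initial and current vortex densities, and let $\ell=n^{-1/2}$. For a dilute random vortex gas we obtain the following, with exponents understood up to logarithmic factors.

1. The ratio $\Gamma^2(r,t)/r^2$ remains of order $n_0$ beyond a scale $R(t)\propto t$, and $\beta\le1/2$. No scaling hypothesis is needed.

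2. If $\Gamma^2(\ell)$ is stationary, as reported in Ref. [12], the mean slope $\bar\lambda_2$ between $\ell$ and $R$ obeys
$$
\bar\lambda_2=\frac{2}{1-\beta},\qquad\text{hence}\qquad \beta\le1-\frac{2}{\lambda_{2,\max}} . \tag{1}
$$
Thus $\lambda_{2,\max}=8/3$ *implies* subdiffusive coarsening, $\beta\le1/4$.

3. If, in addition, the $r^{8/3}$ range transfers energy at the Kolmogorov rate at even one scale, then
$$
\beta=\frac14,\qquad n(t)\sim\Big(\frac{m\,n_0}{\hbar\,t}\Big)^{1/2}. \tag{2}
$$
An $r^{8/3}$ range with asymptotic exponent $\beta=1/5$ cannot carry a Kolmogorov flux.

4. Bifractal circulation exponents force the statistics of higher vortex neighbors to violate self-similarity in time.

*Coarsening vs. conservation laws.*—Vortex loss is usually modeled by a rate equation $\dot n\propto-n^{\zeta}$, which gives $\beta=1/(2\zeta-2)$; see Refs. [8,9]. The choice $\zeta=3$ also yields $1/4$, but it presupposes a collision mechanism. We make no assumption about collisions.

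Our argument builds on several earlier ideas. Toussaint and Wilczek [13] showed that slowly relaxing charge fluctuations limit two-species annihilation, and this was extended to overdamped charges by scaling and closure arguments [14]. Kohn and Otto [15] proved one-sided coarsening bounds for gradient flows. The evolution law for the curl of the current, and estimates relating that curl to vortices, are standard in the mathematical theory of well-separated vortices [16,17]. Matching a Kolmogorov range to the vortex spacing, so that the flux scales as $\ell^{-4}$, is familiar from helium [18] and from 2d superfluids [19].

The new step is to control the measured, integer-valued circulation under Hamiltonian dynamics, through arbitrarily many annihilations. To our knowledge, neither the resulting bounds nor Eq. (1) have been obtained before.

*2d Bose gas.*—We set $\hbar=m=1$ and normalize the field to the background density. On a periodic square of side $L$, the Gross–Pitaevskii equation (GPE) and its energy density are
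$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+\frac{|\psi|^2-1}{2\xi^2}\,\psi,\qquad
h=\tfrac12|\nabla\psi|^2+\frac{(1-|\psi|^2)^2}{4\xi^2}, \tag{3}
$$
where $\xi$ is the healing length. Equation (3) is globally well posed for finite-energy data [20]. Brackets $\langle\cdot\rangle$ denote the average over the initial ensemble and over position. The mean energy density $\mathcal E=\langle h\rangle$ is conserved.

We read off the circulation on a mesh of spacing $a\le\xi$, keeping $a/\xi$ fixed. The mesh enters only the measurement, not the dynamics. Each link carries the phase difference $\vartheta\in(-\pi,\pi]$ between its ends, with the opposite sign when traversed backwards. The sum around a plaquette is $2\pi q$ with $q\in\{0,\pm1\}$, and the vortex density is $n=\langle|q|\rangle/a^2$.

The circulation $\Gamma(r,\mathbf x)\in2\pi\mathbb Z$ is the sum of $\vartheta$ around the square of side $r\in a\mathbb N$ with a corner at $\mathbf x$. Its moments and local slopes are
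$$
\Gamma^p(r,t)=\langle|\Gamma(r,\mathbf x)|^p\rangle,\qquad \lambda_p(r,t)=\frac{\partial\ln\Gamma^p}{\partial\ln r},
$$
with $\ln\Gamma^p$ interpolated linearly in $\ln r$ between mesh values.

We also need the circulation of the current $\mathbf j=\mathrm{Im}(\psi^*\nabla\psi)$ around the same square, and its local average:
$$
\Gamma_j(r,\mathbf x)=\oint\mathbf j\cdot d\mathbf l,\qquad
\bar\Gamma_j(r,\mathbf x)=\frac1{r^2}\int_{[0,r]^2}\Gamma_j(r,\mathbf x+\mathbf z)\,d^2z .
$$
With $b=\xi^2/a$, we require two properties of the initial ensemble:
$$
\langle|\bar\Gamma_j|\rangle_{t=0}\ge\tfrac32\sqrt{n_0}\,r\quad\text{for}\quad 2/\sqrt{n_0}\le r\le L/3, \tag{I}
$$
$$
\xi\sqrt{n_0}\le1,\qquad 1200\,b\,\mathcal E\le\sqrt{n_0}. \tag{D}
$$
Condition (I) is the area law of uncorrelated vortices, and (D) expresses diluteness. Appendix C proves both for a neutral gas of independently placed vortices, provided that $\Lambda\xi\sqrt{n_0}$ is below a fixed constant, where $\Lambda=\ln(L/\xi)\ge1$. It also shows that $\mathcal E\le Cn_0\Lambda$. Throughout, $C$ denotes constants that depend at most on $a/\xi$.

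*Permanence of the large-scale circulation.*—Conditions (I) and (D) refer only to $t=0$, but they control the circulation at later times.

**Theorem 1.** *Assume (I) and (D). For every $t\ge0$, every $p\ge1$, and every $r\in a\mathbb N$ with $\max(2,48\mathcal Et)/\sqrt{n_0}\le r\le L/3$,*
$$
\Gamma^p(r,t)\ge(n_0r^2)^{p/2}. \tag{4}
$$
*Moreover, with $B=3328\,(\xi/a)^2$, for all $r\ge a$,*
$$
\Gamma^2(r,t)\le B\,\mathcal E\,r^2 . \tag{5}
$$

*Proof.* Appendix A proves Eq. (5) and shows that the winding number follows the current,
$$
\langle|\Gamma-\Gamma_j|\rangle\le300\,b\,\mathcal E\,r . \tag{6}
$$
Appendix B shows that the averaged circulation changes at a rate bounded independently of the loop size,
$$
\langle|\bar\Gamma_j(t)-\bar\Gamma_j(0)|\rangle\le12\,\mathcal E\,t . \tag{7}
$$
The triangle inequality gives $\langle|\Gamma_j|\rangle\ge\langle|\bar\Gamma_j|\rangle$. Therefore
$$
\langle|\Gamma|\rangle\ge\tfrac32\sqrt{n_0}\,r-12\mathcal Et-300\,b\mathcal Er\ge\sqrt{n_0}\,r ,
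$$
since each subtracted term is at most $\sqrt{n_0}\,r/4$. Jensen's inequality extends the bound to $p>1$. ∎

From now on we take $1/\mathcal E\le t\le L\sqrt{n_0}/(150\mathcal E)$. We define $R(t)$ as $48\mathcal Et/\sqrt{n_0}$, rounded up to a multiple of $a$. Then
$$
48\,\mathcal Et/\sqrt{n_0}\le R(t)\le49\,\mathcal Et/\sqrt{n_0}<L/3, \tag{8}
$$
so Eq. (4) holds at $r=R(t)$. Comparing Eqs. (4) and (5) at $t=0$ also gives $\mathcal E\ge n_0/B$.

*Vortex coarsening.*—A loop encloses at least $|\Gamma|/2\pi$ vortices. Hence $\sqrt{n_0}R\le2\pi nR^2$, and Eq. (8) gives
$$
\ell^2(t)\le308\,\frac{\mathcal E}{n_0}\,t\le C\Lambda\,\frac{\hbar t}{m}. \tag{9}
$$
The same inequality shows that $\ell<R$. Equation (9) is a speed limit for coarsening that involves the interaction strength and the system size only through a logarithm. Its exponent matches the value found for random vortices at the Gaussian NTFP [8]. The faster growth in Ref. [9] arises from a different, non-dilute initial ensemble.

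Next, quantization gives $\Gamma^2(a,t)=4\pi^2n(t)a^2$ exactly. The ratio $\Gamma^2/r^2$ thus records the surviving vortices at the smallest scale and the initial vortices at $R(t)$. Theorem 1 turns this into a sum rule,
$$
\int_a^{R(t)}\big[\lambda_2(r,t)-2\big]\frac{dr}{r}=\ln\frac{n_0}{n(t)}+\Delta,\qquad
1\le4\pi^2e^{\Delta}\le\frac{B\mathcal E}{n_0}\le C\Lambda . \tag{10}
$$
Any substantial loss of vortices must therefore produce a range steeper than $r^2$. The integrated excess slope is fixed by the number of vortices lost, up to $O(1+\ln\Lambda)$.

To define exponents we must let the system grow, because the energy density of a random vortex gas diverges with $\ln L$. Set $\tau=n_0t$. We consider any sequence of systems and times that satisfies the conditions above, with $\tau\to\infty$ and $\ln\Lambda=o(\ln\tau)$. One example is $L\sqrt{n_0}=\tau^2$, $\xi\sqrt{n_0}=(\ln\tau)^{-2}$. We write $X\sim\tau^\gamma$ if $\ln X/\ln\tau\to\gamma$, measuring lengths in units of $n_0^{-1/2}$. In this notation $R\sim\tau$. We define $\beta$ and $\gamma_p$ by
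$$
\ell\sim\tau^\beta,\qquad \Gamma^p(\ell,t)\sim\tau^{\gamma_p}.
$$
Self-similar coarsening corresponds to $\gamma_p=0$, and Eq. (9) states that $\beta\le1/2$.

Let $\bar\lambda_p$ be the limiting mean slope between $\ell$ and $R$, that is, the limit of $\ln[\Gamma^p(R)/\Gamma^p(\ell)]/\ln(R/\ell)$. For $p>2$ we take the lower limit. Theorem 1 and Jensen's inequality give $\Gamma^p(R)\sim\tau^p$ for $1\le p\le2$, and at least this growth for $p>2$. Since $R/\ell\sim\tau^{1-\beta}$, we obtain
$$
\gamma_p+(1-\beta)\,\bar\lambda_p\ \ge\ p,\qquad\text{with equality for }1\le p\le2. \tag{11}
$$
The mean slope cannot exceed the largest local slope $\lambda_{p,\max}$ on $[\ell,R]$. Setting $p=2$ and $\gamma_2=0$ therefore proves Eq. (1).

At the anomalous value $\beta=1/5$, the mean slope must be exactly $5/2$. At the Gaussian value $\beta=1/2$, it must be $4$, the slope of a smooth flow. A maximal slope of $8/3$ is thus compatible with the first fixed point and impossible at the second.

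*Decaying Kolmogorov range.*—A slope near $8/3$ does not by itself establish a cascade, since vortex loss with $\beta=1/5$ already requires $5/2$. The distinction lies in the energy transfer.

Let $E_<(r,t)$ be the mean kinetic energy per area of the divergence-free part of $\mathbf w=\mathbf j/|\psi|$ at wave numbers below $1/r$. We define
$$
\Pi(r,t)=\frac2t\,\big[E_<(r,t)-E_<(r,t/2)\big].
$$
Up to sign, this is the flux used in Ref. [5], averaged over $[t/2,t]$. In Kolmogorov's theory its magnitude is of order $[\Gamma^2(r)]^{3/2}/r^4$. For a number $A\ge1$, consider the following two properties of the flow at time $t$.

**(K1)** $\Gamma^2(r,t)\le A\,(r/\ell)^{8/3}$ for $\ell\le r\le R(t)$.

**(K2)** For at least one $r\ge\ell$, both $\Gamma^2(r,t)\ge A^{-1}(r/\ell)^{8/3}$ and $|\Pi(r,t)|\ge A^{-1}[\Gamma^2(r,t)]^{3/2}/r^4$.

Property (K1) follows from $\Gamma^2(\ell)\le A$ and $\lambda_{2,\max}\le8/3$. Property (K2) requires neither a constant flux nor a particular direction of transfer.

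**Theorem 2.** *Assume (I) and (D), with $t$ in the interval above. Then (K2) implies the first and (K1) the second of the inequalities*
$$
\frac{1}{2A^{5/2}}\,\frac{n_0}{\mathcal E}\ \le\ \frac{n_0\,\ell^4(t)}{t}\ \le\ 49\,A^{3/2}\,\frac{\mathcal E}{n_0}. \tag{12}
$$

*Proof.* At $r=R$, Eq. (4) and (K1) give $n_0R^2\le A(R/\ell)^{8/3}$. Hence $\ell^4\le A^{3/2}R\,n_0^{-3/2}$, and Eq. (8) yields the upper bound.

Since $|\mathbf w|\le|\nabla\psi|$, Parseval's identity gives $0\le E_<\le\mathcal E$ at all times. Hence $|\Pi|\le2\mathcal E/t$. The two parts of (K2) give $|\Pi|\ge A^{-5/2}\ell^{-4}$, which yields the lower bound. ∎

If both properties hold with $\ln A=o(\ln\tau)$, Eq. (12) is Eq. (2). For bounded $A$ it also fixes the amplitude, up to powers of $\Lambda$, and shows that the late-time density remembers $n_0$.

The same estimates describe the alternative $\beta<1/4$. Let $r$ be any scale at which $\Gamma^2\ge A^{-1}(r/\ell)^{8/3}$. The bound on $\Pi$ and Eq. (5) give
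$$
\frac{|\Pi|\,r^4}{[\Gamma^2(r)]^{3/2}}\le\frac{2A^{3/2}\mathcal E\ell^4}{t}\sim\tau^{4\beta-1},\qquad
r\le\ell\,(AB\mathcal E\ell^2)^{3/2}\sim\tau^{4\beta}. \tag{13}
$$
If $\beta=1/5$ is asymptotic, the $r^{8/3}$ range must end by $r\sim\tau^{4/5}$. Throughout that range, the transfer falls below the Kolmogorov value by a factor $\tau^{-1/5}$ or smaller. If instead the range is a Kolmogorov cascade, $1/5$ can only be an effective exponent.

*Intermittency.*—For higher moments, Eq. (11) gives
$$
\gamma_p\ge p-(1-\beta)\,\lambda_{p,\max}. \tag{14}
$$
Self-similar coarsening therefore requires $\lambda_{p,\max}\ge p/(1-\beta)$ at every order. For $\beta=1/4$, this threshold is exactly the non-intermittent value $4p/3$.

Suppose that the local slopes on $[\ell,R]$ are bounded by the bifractal law $1.14p+0.58$, which was fitted for $p>3$ [4,12]. Then
$$
\gamma_p\ge0.088\,p-0.464\quad(\beta=1/5),\qquad \gamma_p\ge0.145\,(p-3)\quad(\beta=1/4).
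$$
The first bound is positive for $p\ge6$, and the second for all $p>3$.

Growth of these moments must appear in the vortex positions. Let $P_k$ be the fraction of vortices whose $k$th nearest neighbor lies within $3\ell$. Appendix D shows that
$$
1+\sum_{k\ge1}\big[(k+1)^{p-1}-k^{p-1}\big]P_k\ \ge\ \frac{\Gamma^p(\ell,t)}{4(2\pi)^p}\sim\tau^{\gamma_p}. \tag{15}
$$
If $\gamma_p>0$, the left side diverges, so the distributions of the rescaled neighbor distances cannot all be stationary. The question left open in Ref. [12] thus reduces to an alternative. Either the high moments become steeper than the bifractal law somewhere between $\ell$ and $R$, or self-similarity fails for higher neighbors.

*Conclusions.*—We have turned the numerically observed coincidence of slow coarsening and Kraichnan–Kolmogorov scaling into a relation between exponents that follows from the GPE. Permanence of the large-scale circulation gives $\beta\le1/2$ and the sum rule (10). With a stationary $\Gamma^2(\ell)$, it gives $\bar\lambda_2=2/(1-\beta)$. A maximal slope of $8/3$ then forces $\beta\le1/4$, and Kolmogorov transfer at one scale forces equality.

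These results have limits. We do not prove that an $r^{8/3}$ range forms: (K1) and (K2) are hypotheses about the flow. We do not derive the value $1/5$. Our constants are far from optimal, and the simulations of Ref. [12] do not satisfy (D), so their finite-time fits neither test nor contradict the theorems (Appendix E). Measuring the normalized transfer in Eq. (13), and the dependence of $n(t)$ on $n_0$, would help decide whether the anomalous NTFP is a Kolmogorov cascade.

---

## APPENDIX

### A. Winding number and current

A finite-energy field is absolutely continuous on almost every line parallel to an axis. The following therefore holds for almost every position of the mesh. At zeros of $\psi$, the phase may be assigned arbitrarily.

Parametrize a link by $s\in[0,a]$ and denote $d/ds$ by a prime. Define
$$
H=\int h\,ds,\qquad J=\int\mathrm{Im}(\psi^*\psi')\,ds,\qquad W=\int\big|1-|\psi|^2\big|\,|\psi'|\,ds .
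$$
From Eq. (3) we have $\int|\psi'|^2ds\le2H$. The inequality of arithmetic and geometric means gives $W\le\sqrt2\,\xi H$. We show that
$$
|\vartheta-J|\le74\,bH,\qquad\vartheta^2\le208\,bH, \tag{A1}
$$
using $a\le\xi\le b$ and $ab=\xi^2$.

*Case 1: $|\psi|\ge1/2$ on the whole link.* The phase $\theta$ is continuous, with $|\theta'|\le2|\psi'|$ and $J=\int|\psi|^2\theta'ds$. Its total change $\Theta=\int\theta'ds$ satisfies
$$
|\Theta-J|\le2W\le2\sqrt2\,\xi H,\qquad \Theta^2\le a\int\theta'^2ds\le8aH .
$$
We always have $|\vartheta|\le|\Theta|$. If $|\Theta|<\pi$, then $\vartheta=\Theta$. Otherwise
$$
|\vartheta-\Theta|\le2|\Theta|\le2\Theta^2/\pi\le16aH/\pi .
$$
Hence $|\vartheta-J|\le8bH$ and $\vartheta^2\le8bH$.

*Case 2: $|\psi|<1/2$ somewhere on the link.* If $|\psi|\le3/4$ throughout, the potential energy gives
$$
H\ge\frac{a\,(7/16)^2}{4\xi^2}>\frac1{21b}.
$$
Otherwise $|\psi|$ crosses the interval $[1/2,3/4]$. Then $W\ge(7/16)(1/4)$, and
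$$
H\ge\frac{7}{64\sqrt2\,\xi}>\frac1{21b}.
$$
In both situations $21bH\ge1$. It follows that $|\vartheta|\le21\pi bH$ and $\vartheta^2\le21\pi^2bH\le208\,bH$. Since $|\psi|\le1+\big|1-|\psi|^2\big|$,
$$
|J|\le\int|\psi'|\,ds+W\le\sqrt{2aH}+\sqrt2\,\xi H\le(\sqrt{42}+\sqrt2)\,\xi H .
$$
As $21\pi+\sqrt{42}+\sqrt2<74$, this proves Eq. (A1).

A contour has $4r/a$ links, each with $\langle H\rangle=a\mathcal E$. Summing the first bound in Eq. (A1) gives $\langle|\Gamma-\Gamma_j|\rangle\le296\,b\mathcal Er$, which implies Eq. (6). The second bound and the Cauchy–Schwarz inequality give
$$
\Gamma^2(r)\le(4r/a)^2\,208\,ba\,\mathcal E=B\mathcal Er^2 .
$$
Logarithmic interpolation preserves this bound, which proves Eq. (5).

### B. Transport of circulation

Let $S_{ik}=\mathrm{Re}(\partial_i\psi^*\partial_k\psi)$ and $\rho=|\psi|^2$. Equation (3) implies the local momentum balance
$$
\partial_tj_i=-\partial_kS_{ik}-\partial_i\Big(\frac{\rho^2}{4\xi^2}-\frac14\nabla^2\rho\Big).
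$$
For smooth solutions this is a direct calculation. It extends to finite-energy solutions, in the sense of distributions, by continuous dependence on the data [20]. Taking the curl removes the last term. With $\omega=\partial_1j_2-\partial_2j_1$,
$$
\partial_t\omega=(\partial_2^2-\partial_1^2)S_{12}+\partial_1\partial_2(S_{11}-S_{22}). \tag{B1}
$$

By Stokes' theorem,
$$
\bar\Gamma_j(r,\mathbf x)=\int\varphi(\mathbf y-\mathbf x)\,\omega(\mathbf y)\,d^2y,\qquad\varphi(\mathbf y)=T(y_1)T(y_2), \tag{B2}
$$
where $T(s)=\max(0,\,1-|s-r|/r)$. The total masses of $|T|$, $|T'|$ and $|T''|$ are $r$, $2$ and $4/r$. Each of the measures $\partial_1^2\varphi$, $\partial_2^2\varphi$ and $\partial_1\partial_2\varphi$ therefore has total variation $4$, independently of $r$.

Insert Eq. (B1) into Eq. (B2), move the derivatives onto $\varphi$, and average over $\mathbf x$ and the ensemble:
$$
\langle|\bar\Gamma_j(t)-\bar\Gamma_j(0)|\rangle\le4\int_0^t\big\langle\,2|S_{12}|+|S_{11}-S_{22}|\,\big\rangle\,dt' .
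$$
The matrix $S$ is positive semidefinite, so $(2S_{12})^2+(S_{11}-S_{22})^2\le(\mathrm{tr}\,S)^2$. Also $\mathrm{tr}\,S=|\nabla\psi|^2\le2h$. The right side is thus at most $8\sqrt2\,\mathcal Et$, which proves Eq. (7).

### C. Random-vortex initial state

#### 1. Construction

Place $N_0=n_0L^2$ vortices at independent, uniformly distributed points $\mathbf x_i$. Half have charge $q_i=1$ and half have $q_i=-1$. Let $G$ be the periodic Green function with $\nabla^2G=2\pi(\delta-L^{-2})$, and set $\mathbf K=(-\partial_2G,\partial_1G)$. This kernel is odd and obeys $|\mathbf K(\mathbf x)|\le C/|\mathbf x|$, with distances measured on the torus. Define
$$
\mathbf u(\mathbf x)=\sum_iq_i\mathbf K(\mathbf x-\mathbf x_i)+\mathbf u_0 .
$$
The constant $\mathbf u_0$ has components of size at most $\pi/L$. It is chosen so that the circulations around the two cycles of the torus lie in $2\pi\mathbb Z$. Then $\mathbf u=\nabla\theta$ with $e^{i\theta}$ single valued. The initial field is
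$$
\psi=fe^{i\theta},\qquad f(\mathbf x)=\min\big(1,\ \min_i|\mathbf x-\mathbf x_i|/\xi\big).
$$
We assume $\Lambda\ge1$ and $\Lambda\xi\sqrt{n_0}\le c_0$, where $c_0$ is a sufficiently small constant depending only on $a/\xi$.

#### 2. Energy

Let $N_\xi(\mathbf x)$ count the vortices within distance $\xi$ of $\mathbf x$. It is binomial with mean $\pi n_0\xi^2\le1$, so $\langle N_\xi^2\rangle\le2\pi n_0\xi^2$. We have $|\nabla f|^2\le N_\xi/\xi^2$ and $(1-f^2)^2\le N_\xi$. These two terms contribute at most $Cn_0$ to $\mathcal E$.

Write $\mathbf u=\mathbf u_<+\mathbf u_>+\mathbf u_0$, separating the vortices closer and farther than $\xi$. The terms of $\mathbf u_>$ are independent, and they are centered because $\mathbf K$ is odd. Hence
$$
\langle|\mathbf u_>|^2\rangle=n_0\int_{|\mathbf x|>\xi}|\mathbf K|^2d^2x\le Cn_0\Lambda .
$$
Since $f\le|\mathbf x-\mathbf x_i|/\xi$ for every $i$, we have $f|\mathbf u_<|\le CN_\xi/\xi$, and so $\langle f^2|\mathbf u_<|^2\rangle\le Cn_0$. Finally, $|\mathbf u_0|^2\le Cn_0$. Thus $\mathcal E\le Cn_0\Lambda$, and (D) follows for small $c_0$.

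#### 3. Area law

The initial current is $\mathbf j=f^2\mathbf u$. It differs from $\mathbf u$ only where $N_\xi\ge1$. The Cauchy–Schwarz inequality gives
$$
\langle|\mathbf j-\mathbf u|\rangle\le\langle|\mathbf u_<|\rangle+\langle N_\xi\rangle^{1/2}\langle|\mathbf u_>+\mathbf u_0|^2\rangle^{1/2}\le Cn_0\xi\sqrt\Lambda .
$$
Now $\nabla\times\mathbf u=2\pi\sum_iq_i\delta(\mathbf x-\mathbf x_i)$, and $\int(|\partial_1\varphi|+|\partial_2\varphi|)\,d^2y=4r$. Equation (B2) therefore yields
$$
\langle|\bar\Gamma_j-2\pi X|\rangle\le Cc_0\sqrt{n_0}\,r,\qquad X=\sum_iq_i\,\varphi(\mathbf x_i-\mathbf x).
$$

By neutrality, the mean of $\varphi$ can be subtracted from every term of $X$. This makes $X$ a sum of independent centered variables bounded by $1$. For $2/\sqrt{n_0}\le r\le L/3$, its variance is
$$
\sigma^2=n_0\Big(\frac{4r^2}{9}-\frac{r^4}{L^2}\Big)\ge\frac{n_0r^2}{3}\ge1 .
$$
Consequently $\langle X^4\rangle\le3\sigma^4+\sigma^2\le4\sigma^4$. Hölder's inequality then gives $\langle|X|\rangle\ge\sigma^3/\langle X^4\rangle^{1/2}\ge\sigma/2$. Therefore
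$$
\langle|\bar\Gamma_j|\rangle\ge\big(\pi/\sqrt3-Cc_0\big)\sqrt{n_0}\,r .
$$
Since $\pi/\sqrt3>1.8$, condition (I) holds for small $c_0$.

Both conditions hold with a margin, and $\mathbf j$ and $h$ depend continuously on $\psi$ as maps from $H^1$ to $L^1$. They therefore survive the addition of truncated-Wigner noise with a fixed cutoff, once the atom density is large enough.

### D. Higher neighbors

For a vortex $v$, let $M_v$ count the other vortices within distance $3\ell$. Consider a mesh square of side $r\le2\ell$ that contains $N$ vortices. Its diagonal is shorter than $3\ell$, so $N\le1+M_v$ for each of them. For $p\ge1$,
$$
|\Gamma/2\pi|^p\le N^p\le\sum_{v\in\text{square}}(1+M_v)^{p-1}.
$$
Averaging gives
$$
\Gamma^p(r)\le(2\pi)^p\,nr^2\,\langle(1+M)^{p-1}\rangle_{\rm v},
$$
where $\langle\cdot\rangle_{\rm v}$ is the average per vortex and $nr^2\le4$. Because $a\le\ell$, both mesh values adjacent to $\ell$ are at most $2\ell$. The bound therefore also holds for the interpolated moment $\Gamma^p(\ell)$.

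Finally, $M_v\ge k$ holds exactly when the $k$th neighbor of $v$ lies within $3\ell$. Summation by parts gives Eq. (15).

### E. Orders of magnitude in existing simulations

This appendix uses only numbers quoted in Ref. [12] and is not part of the proofs. In the units of that work, $L\approx3.87\times10^4$, $\xi\approx5.2$ and $n_0\approx9.3\times10^{-4}$. Thus $\Lambda\approx8.9$ and $\Lambda\xi\sqrt{n_0}\approx1.4$, which is outside the regime (D).

The reported scaling window corresponds to $18\lesssim\tau\lesssim120$. Across it, $\tau^{1/4}$ and $\tau^{1/5}$ drift apart by only about 10%.

We read the quoted vortex counts at the ends of the window, $4.6\times10^6$ and $2.2\times10^6$, as totals over the 20 runs. They give $n\sqrt{t/n_0}\approx0.69$ and $0.85$, so the amplitude in Eq. (2) has the right order of magnitude. They also give $\ln(n_0/n)\approx1.8$ and $2.5$, while one decade of slope $8/3$ contributes $1.5$ to the integral in Eq. (10). The observed inertial range of about one decade is therefore of the size that the sum rule suggests.
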